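\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}[corollary]{Proposition}
\newtheorem{lemma}[corollary]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fdr}{\textnormal{FDR}}
\newcommand{\Pb}{\overline{\Phi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{FDR Consistency Without Gaussianity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a finite-sample, distribution-free bound on the false discovery rate (FDR) of the Benjamini--Hochberg (BH) procedure under \textit{arbitrary} dependence between features. For the sign test, the Wilcoxon signed-rank test and the balanced Wilcoxon rank-sum test, with their usual normal $p$-values, the FDR at level $\alpha$ is at most $C\alpha\log(e/\alpha)$. The constant is universal, so the bound holds for every sample size and every number of hypotheses. The same is true of self-normalized $t$-statistics, for symmetric one-sample data and for balanced two-sample data, under a marginal moment condition of order greater than six. Thus FDR consistency (Su, 2018), recently established for Gaussian statistics (Wei, 2026), extends to these nonparametric models. The main tool is a maximal inequality on the discrete cube, which extends the Eaton--Pinelis tail comparison from one Rademacher sum to any family of sums with delocalized coefficients. Finally, we show that the calibration matters. With \textit{exact} sign-flip $p$-values, FDR consistency fails, and the $\log n$ correction of Benjamini and Yekutieli is necessary up to a power of $\log\log n$.
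\end{abstract}

{\bf Keywords:} False discovery rate, Benjamini--Hochberg procedure, FDR consistency, Simes method, rank tests, self-normalized sums, permutation tests.

\section{Introduction}

Given $p$-values $p_1,\ldots,p_n$ and a level $0<\alpha<1$, the BH procedure \cite{BH} finds the largest $R$ such that $p_{(R)}\le\alpha R/n$ and rejects the $R$ smallest $p$-values. If $V$ of the rejections are false, its false discovery rate is
\[
\fdr=\E\left[\frac{V}{\max\{R,1\}}\right].
\]
This is at most $\alpha$ under independence or positive regression dependence. Under arbitrary dependence the guarantee deteriorates to about $\alpha\log n$ \cite{BY}, and this loss can occur \cite{Hommel,GuoRao}.

Su \cite{Su} calls a class of distributions \textit{FDR-consistent} if the FDR tends to zero with $\alpha$ uniformly over the class, and so regardless of $n$. His FDR-linking theorem reduces this property to the nulls. Let $\mathcal N_0$ be the set of true nulls, $n_0=|\mathcal N_0|\ge1$ and $\pi_0=n_0/n$. Let $\fdr_0(x)$ be the probability that the Simes test \cite{Simes} at level $x$ rejects when applied to the null $p$-values alone. Then
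\begin{equation}\label{eq:link}
\fdr\le\pi_0\alpha+\pi_0\alpha\int_{\pi_0\alpha}^1\frac{\fdr_0(x)}{x^2}\,dx.
\end{equation}
The proof of \eqref{eq:link} is pathwise and uses nothing about the marginal laws of the $p$-values. Su asked whether the common distributions of $p$-values are FDR-consistent, and singled out Gaussian statistics with arbitrary covariance. Wei \cite{Wei} has settled the Gaussian case in the affirmative.

Test statistics, however, are computed from finitely many observations and are rarely jointly Gaussian. With many hypotheses, BH operates far out in their joint tails, where a central limit theorem gives little information. This paper proves FDR consistency directly from the invariance of the data.

Let $Y=(Y_{kj})$ be an $m\times n$ array, with a row for each observation and a column $Y_j$ for each feature. We consider two designs.
\begin{itemize}
\item[(A)] \textit{One sample.} The joint law of the null columns is unchanged when any set of rows is multiplied by $-1$. Put $v_j=Y_j/\|Y_j\|$ and $T_j=\sum_k v_{jk}$.
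\item[(B)] \textit{Two samples of equal size.} The number $m$ is even, and the joint law of the null columns is unchanged when the rows are permuted. Let $v_j$ be the column $Y_j$, centered and scaled to unit length, and put
\[
T_j=\sqrt{\tfrac{m-1}{m}}\,\Big(\sum_{k\le m/2}v_{jk}-\sum_{k>m/2}v_{jk}\Big).
\]
\end{itemize}
If the vector to be normalized is zero, set $v_j=0$. Design (A) includes independent observations whose null coordinates are centrally symmetric. Design (B) needs no symmetry: it holds for independent observations whose null coordinates have the same joint law in both groups. Neither design restricts the dependence between features.

Write $\Pb$ for the standard normal tail function, and call $h_j=\max_k v_{jk}^2$ the \textit{leverage} of feature $j$. It is never below $1/m$ unless $v_j=0$.

\begin{theorem}\label{thm:main}
Assume design \textnormal{(A)} or \textnormal{(B)}, and suppose that $p_j\ge\Pb(|T_j|)$ for all $j\in\mathcal N_0$. For $\eta>0$, put
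\[
K=1+\frac{\sqrt m}{n_0}\sum_{j\in\mathcal N_0}\P\big(h_j>m^{-1/2-\eta}\big).
\]
There is a constant $C_\eta$, depending only on $\eta$, such that $\fdr_0(x)\le C_\eta Kx$ for all $0<x<1$. Consequently, the BH procedure satisfies
\begin{equation}\label{eq:main}
\fdr\le\pi_0\alpha+C_\eta K\,\pi_0\alpha\log\frac1{\pi_0\alpha}.
\end{equation}
\end{theorem}

The assumption on $p_j$ covers one-sided and two-sided normal $p$-values. The non-null $p$-values are arbitrary, and no relation between $m$ and $n$ is required. The quantity $K$ depends only on the laws of individual columns, so the dependence between features does not enter the bound at all. With arbitrary non-null $p$-values, the order $\alpha\log(1/\alpha)$ is already attained by independent uniform nulls \cite{Su}.

\subsection{Application: rank tests}

Replacing each column by its signs or signed ranks preserves (A), and replacing it by its ranks preserves (B). The resulting $T_j$ are the usual standardized sign, signed-rank and rank-sum statistics.

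\begin{corollary}\label{cor:rank}
Apply the sign test or the Wilcoxon signed-rank test in design \textnormal{(A)}, or the Wilcoxon rank-sum test in design \textnormal{(B)}, with normal $p$-values. Assume that the null columns have no ties or zeros. Then, for a universal constant $C$,
\[
\fdr\le C\alpha\log(e/\alpha).
\]
\end{corollary}

In particular, these tests form an FDR-consistent class over all sample sizes, dimensions, marginal distributions and dependence structures.

\subsection{Application: $t$-statistics}

For the raw data, $T_j$ is Student's statistic with the variance estimated under the null hypothesis.

\begin{corollary}\label{cor:t}
Assume design \textnormal{(A)} or \textnormal{(B)}, with normal $p$-values. Suppose that each null column has i.i.d.\ nondegenerate entries, with
$\E|Y_{1j}-\E Y_{1j}|^r\le B\,(\operatorname{Var}Y_{1j})^{r/2}$
for some $r>6$ and $B<\infty$. Then $\fdr\le C_{r,B}\,\alpha\log(e/\alpha)$.
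\end{corollary}

\subsection{Overview of other contributions}

In design (A), one could instead use Fisher's exact $p$-value, which is the fraction of sign vectors $s\in\{\pm1\}^m$ such that $\sum_ks_kY_{kj}\ge\sum_kY_{kj}$, or its two-sided version. One might expect exact $p$-values to be the safer input to BH. In the worst case they are not.

\begin{theorem}\label{thm:exact}
There is a universal constant $C$ with the following property. For every $0<\alpha\le1/2$ and $n\ge\alpha^{-C}$, there is an array obeying \textnormal{(A)}, with independent rows, all hypotheses null and all leverages at most $2/m$, for which BH with exact one-sided or two-sided $p$-values has
\[
\fdr\ge1-\exp\Big(-\frac{\alpha\log n}{C\log^{3/2}(1/\alpha)}\Big).
\]
\end{theorem}

Hence the FDR can tend to one even if a fixed level is divided by $\log n/(\log\log n)^2$. On the same arrays, Theorem~\ref{thm:main} bounds the FDR with normal $p$-values by a constant times $\alpha$. The difference arises in the extreme tail, where the normal $p$-value is much larger than the exact one.

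Theorem~\ref{thm:main} rests on a maximal inequality for Rademacher sums (Theorem~\ref{thm:max}). Section~\ref{sec:max} states it and reduces it to two lemmas, which are proved in Sections~\ref{sec:iso} and~\ref{sec:clu}. Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}.

\subsection{Related work}

The closest result is that of Wei \cite{Wei}, who proves $\fdr_0(x)\le ex$ for two-sided Gaussian tests and also treats studentized Gaussian tests at each fixed sample size. We use his Gaussian inequality, and Section~\ref{sec:clu} builds on his first-crossing argument. Dobriban \cite{Dob} shows that the FDR can exceed $\alpha$ for two-sided Gaussian tests, and Lei \cite{Lei} shows that no bound of the form $C\alpha$ holds. Shang and Guo \cite{SG} give dimension-free bounds under decaying Gaussian correlations.

For non-Gaussian data, \cite{FHY,LS,CSZ} study the normal calibration of many $t$-statistics asymptotically. Their FDR results restrict both the dependence and the growth of $n$, to $\log n=o(m^{1/2})$ at best. Liu and Shao \cite{LS} also show that skewness can make this calibration fail for large $n$, so some symmetry is needed in the one-sample problem. Fithian and Lei \cite{FL} obtain exact FDR control by recalibrating BH to a known or partly known dependence. We leave the procedure unchanged.

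For a single test, the study of design (A) goes back to Efron \cite{Efron} and Eaton \cite{Eaton}. Pinelis \cite{Pinelis} proved that a normalized Rademacher sum has tails at most a constant times $\Pb$, and the best constant, about $3.18$, is found in \cite{BD}. For delocalized coefficients, our inequality is a simultaneous version of this result. We also borrow the Lindeberg comparison for smoothed maxima \cite{Chat,CCK}, Eaton's fourth-order ordering of Rademacher and Gaussian variables \cite{Eaton}, and a replication device in the spirit of Stein's maximal principle \cite{Stein}.

\section{A Maximal Inequality on the Cube}\label{sec:max}

Throughout, $\eps$ is a vector of independent uniform signs, $Z$ is a standard Gaussian vector, and $C$ is a universal constant that may change from line to line. A \textit{system} is a finite family of unit vectors $v_j$ with weights $w_j>0$ such that $\sum_jw_j\le1$. Put $X_j(x)=v_j\cdot x$ and
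\[
S_\kappa(x)=\sup_{c\ge0}\ \frac{e^{\kappa c^4/m}}{\Pb(c)}\sum_jw_j\one\{X_j(x)\ge c\}.
\]
For equal weights, $S_0$ is essentially the reciprocal of the Simes $p$-value. The extra factor is needed for design (B).

\begin{theorem}\label{thm:max}
There is a universal $\kappa>0$ such that, for every system in $\R^m$ and all $\eta,\lambda>0$,
\[
\P(S_\kappa(\eps)\ge\lambda)\le\frac{C_\eta}{\lambda}\Big(1+\sqrt m\sum_jw_j\one\{\|v_j\|_\infty^2>m^{-1/2-\eta}\}\Big).
\]
\end{theorem}

The Gaussian counterpart, recalled with its proof in the Appendix, is the following.

\begin{lemma}[Wei \cite{Wei}]\label{lm:gauss}
For every system, $\P(S_0(Z)\ge\lambda)\le2e/\lambda$.
\end{lemma}

\subsection{Proving Theorem~\ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $x<1/2$. Form a system from the nonzero vectors $\pm v_j$, $j\in\mathcal N_0$, each with weight $1/(2n_0)$. If the Simes test rejects, then for some $r\ge1$ at least $r$ null statistics satisfy $|T_j|\ge c$, where $\Pb(c)=xr/n_0$.

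In design (A), the null statistics have the same joint law as $(X_j(\eps))$, with $\eps$ independent of $Y$. So $\fdr_0(x)\le\P(S_0(\eps)\ge1/(2x))$. Apply Theorem~\ref{thm:max} conditionally on $Y$ and take expectations.

In design (B), we similarly have $\fdr_0(x)\le\P(S_0(\sigma)\ge1/(2x))$, where $\sigma$ is a uniform sign vector with sum zero, independent of $Y$. It suffices to prove, conditionally on $Y$, that
\begin{equation}\label{eq:slice}
\P(S_0(\sigma)>\lambda)\le6\,\P(S_\kappa(\eps)\ge\lambda/C)\qquad\text{for }\lambda>1/\Pb(8).
\end{equation}
The event on the left requires some $X_j(\sigma)\ge8$, so we may assume $m\ge64$. Draw $D$ independently from the law of $\frac12\sum_k\eps_k$. Flip $|D|$ entries of $\sigma$, chosen uniformly among those of sign opposite to $D$. The result is uniform on the cube, and we call it $\eps$.

We have $|D|\le\sqrt m$ with probability at least $3/4$. Given $\sigma$ and such a $D$, the variable $X_j(\eps)$ has mean $(1-2|D|/m)X_j(\sigma)$, because the entries of $v_j$ sum to zero. Its variance is at most $8|D|/m\le8/\sqrt m$. By Chebyshev's inequality, if $X_j(\sigma)\ge c\ge8$, then with probability at least $3/8$ given $\sigma$,
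\[
X_j(\eps)\ge c':=c-2cm^{-1/2}-4m^{-1/4}\ge c/4.
\]
So, with conditional probability at least $1/6$, a quarter of the weight that exceeds $c$ at $\sigma$ exceeds $c'$ at $\eps$. Finally, the Gaussian hazard rate is at most $2c$ on $[0,c]$, so
\[
\log\frac{\Pb(c')}{\Pb(c)}\le\frac{4c^2}{m^{1/2}}+\frac{8c}{m^{1/4}}\le C+\frac{\kappa c'^4}{m}.
\]
This proves \eqref{eq:slice}. In both designs, \eqref{eq:main} now follows from \eqref{eq:link}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:rank} and~\ref{cor:t}]
For the three rank tests, $h_j\le3/m$. With $\eta=1/4$, this gives $K=1$ for $m\ge81$ and $K\le10$ otherwise.

For Corollary~\ref{cor:t}, standardize each null column to have population mean zero and variance one. By Chebyshev's inequality, its sum of squares, centered or not, is at least $m/4$ except with probability $C_{r,B}/m$. Outside this event, $h_j>m^{-1/2-\eta}$ forces $\max_kY_{kj}^2\ge m^{1/2-\eta}/16$. For $\eta=1/2-3/r>0$, a union bound shows that the latter has probability at most $C_{r,B}m^{-1/2}$. Hence $K\le C_{r,B}$.
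\end{proof}

\subsection{Reduction to a bound in probability}

From now on the ambient dimension is arbitrary, but each $v_j$ has at most $m$ nonzero entries. The next lemma, proved in the Appendix, measures how much lighter Rademacher tails are than Gaussian tails.

\begin{lemma}\label{lm:tail}
For $\theta\ge1$, put $y=\theta(X_j(\eps)-\theta)$ and $s_j(\theta)=\sum_k\min\{\theta^4v_{jk}^4,\theta^2v_{jk}^2\}$. There is a universal $\kappa_0>0$ such that
\[
\E\big[\theta e^{\theta^2/2}e^{y-|y|/4}\big]\le Ce^{-\kappa_0s_j(\theta)}.
\]
Moreover, $s_j(\theta)\ge\theta^4/(4m)$ for $\theta\le\sqrt m$.
\end{lemma}

We fix $\kappa=\min\{\kappa_0/8,\kappa_1,1/16\}$, where $\kappa_1$ is a universal constant that appears in Section~\ref{sec:iso}, and write $S=S_\kappa(\eps)$. Let $\mathcal G=\{\sqrt2,\sqrt4,\sqrt6,\ldots\}$ and
\[
I_{j,c}=e^{\kappa c^4/m}\one\{X_j(\eps)\ge c\}/\Pb(c).
\]
Note that $I_{j,c}=0$ for $c>\sqrt m$. Below $\sqrt m$, the factor $e^{\kappa c^4/m}/\Pb(c)$ changes by a bounded ratio between consecutive grid points. Using Lemma~\ref{lm:tail} and $1/\Pb(c)\le Cce^{c^2/2}$ for $c\ge1$, we get
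\begin{equation}\label{eq:grid}
S\le C\sum_jw_j+C\max_{c\in\mathcal G}\sum_jw_jI_{j,c},\qquad \E I_{j,c}\le Ce^{-\kappa_0s_j(c)/2}.
\end{equation}
Summing over $c\in\mathcal G$ gives the crude bound
\begin{equation}\label{eq:crude}
\E S\le C\sqrt m\sum_jw_j.
\end{equation}
The remaining task is to remove the factor $\sqrt m$. Call a system \textit{regular} if $\|v_j\|_\infty^2\le m^{-1/2-\eta}$ for all $j$.

\begin{proposition}\label{prop:half}
There are a universal $\lambda_0$ and a number $m_0(\eta)$ such that $\P(S\ge\lambda_0)\le1/2$ for every regular system with $m\ge m_0(\eta)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
The statistic $S$ is subadditive when a system is split in two. Markov's inequality and \eqref{eq:crude} handle the irregular vectors, and also the case $m<m_0(\eta)$. So consider a regular system with $m\ge m_0(\eta)$, and let $\lambda\ge\lambda_0$. Place $N=\lfloor\lambda/\lambda_0\rfloor$ copies of it on disjoint sets of coordinates, and divide all weights by $N$. The combined system is regular, and its statistic is at least $\lambda_0$ whenever one of the independent copies has $S\ge\lambda$. Hence $(1-\P(S\ge\lambda))^N\ge1/2$, which gives $\P(S\ge\lambda)\le2\lambda_0/\lambda$.
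\end{proof}

\subsection{Isolated and clustered tests}

Until the end of Section~\ref{sec:clu}, the system is regular, $m$ is large in terms of $\eta$, and $o(1)$ is uniform over such systems. Put
\[
\ell=\log m,\qquad \rho_{ij}=v_i\cdot v_j,\qquad q_j=\sum_kv_{jk}^4,\qquad \theta_j=(\ell^2/q_j)^{1/4},\qquad \delta=m^{-\eta/2}\sqrt\ell.
\]
Since $1/m\le q_j\le m^{-1/2}$, we have $m^{1/8}\le\theta_j\le m^{1/4}\sqrt\ell$. For $c\le\theta_j$,
\begin{equation}\label{eq:small}
|cv_{jk}|\le\delta,\qquad c^4/m\le c^4q_j=s_j(c)\le\ell^2.
\end{equation}
By \eqref{eq:grid}, the terms $w_jI_{j,c}$ with $c>\theta_j$ have total expectation at most $Cme^{-\kappa_0\ell^2/2}=o(1)$. We smooth the others. Let $G$ be the fourfold integral from $-\infty$ of $g(y)=\min\{e^{2y},e^{y/2}\}$. Since $1/2\le g'/g\le2$, repeated integration gives
\begin{equation}\label{eq:G}
\tfrac12\le G^{(r+1)}/G^{(r)}\le2\quad(0\le r\le3),\qquad \tfrac1{16}g(y)\le G(y)\le16e^{y-|y|/2}.
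\end{equation}
For $c$ in $\mathcal C=\{c\in\mathcal G:c\le\max_j\theta_j\}$, a set of fewer than $m$ points, define
\[
\varphi_c(t)=ce^{c^2/2}G(c(t-c)),\qquad a_{j,c}=w_je^{\kappa c^4/m}\varphi_c(X_j)\one\{c\le\theta_j\},\qquad \Lambda_c=\sum_ja_{j,c}.
\]
These are functions of $x$. Define the smooth running maximum
\[
M_\theta=\Big(1+\sum_{c\in\mathcal C,\,c\le\theta}\Lambda_c^\ell\Big)^{1/\ell}.
\]
Since $w_jI_{j,c}\le Ca_{j,c}(\eps)$ for $c\le\theta_j$, we have $S\le CM_\infty(\eps)$ up to a term with expectation $o(1)$.

A direct comparison with the Gaussian case loses powers of $\ell$, which is too much when $c^4q_j$ is near one. We therefore split each test according to the mass of its positively correlated neighbors,
\[
N_{i,c}=\sum_{j:\ c^2\rho_{ij}\ge\ell^{14}}a_{j,c}.
\]
This function is either identically zero or everywhere positive. With $\Delta=\ell^6$, define the \textit{isolated} part $\Gamma_c$ and the \textit{clustered} part $H_c$ by
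\[
b_{i,c}=\frac{a_{i,c}}{1+e^{\ell^2}N_{i,c}^{1/\Delta}},\qquad \Gamma_c=\sum_ib_{i,c},\qquad H_c=\sum_ia_{i,c}\one\{N_{i,c}\ge e^{-\ell^8}\}.
\]
Then $\Lambda_c\le2\Gamma_c+H_c$. Isolated tests can be compared with Gaussian ones. For clustered tests, the neighbors supply a drift that dominates the errors caused by discreteness. In the next two lemmas, all functions are evaluated at $\eps$.

\begin{lemma}\label{lm:iso}
With $\gamma=1-1/3072$, we have $\E\max_c\Gamma_c^\gamma\le C$.
\end{lemma}

\begin{lemma}\label{lm:clu}
We have $\E\sum_cH_c\,(1/M_{c-}-1/M_c)\le C$, where $M_{c-}$ is the left limit.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
Let $B=\max\{1,4e^2\max_c\Gamma_c\}$, and write $\log M_\infty=\sum_c\log(M_c/M_{c-})$. The terms with $M_c\le B$ sum to at most $\log B$. Each term with $\Lambda_c\le e^{-2}M_c$ is at most $-\ell^{-1}\log(1-m^{-2})$, so these sum to at most one. For every other term, $\Lambda_c>e^{-2}M_c>4\Gamma_c$. Then $H_c\ge M_c/(2e^2)$, and
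\[
\log(M_c/M_{c-})\le M_c(1/M_{c-}-1/M_c)\le2e^2H_c(1/M_{c-}-1/M_c).
\]
The two lemmas give $\E\log M_\infty\le C$. Since $\log M_\infty\ge0$, Markov's inequality finishes the proof.
\end{proof}

Both lemmas use some elementary rules for derivatives. Fix a coordinate $k$, and say that a positive function $A$ has \textit{modulus} $\mu$ if $|\partial_k^rA|\le(C\mu)^rA$ for $1\le r\le4$.
\begin{itemize}
\item[(i)] By \eqref{eq:G}, $a_{j,c}$ has modulus $|cv_{jk}|$.
\item[(ii)] If the $A_j$ have moduli $\mu_j$, then by Jensen's inequality their sum has modulus $(\sum_j\pi_j\mu_j^4)^{1/4}$, where $\pi_j=A_j/\sum_iA_i$.
\item[(iii)] If $A$ has modulus $\mu$, then $|\partial_k^r\log A|\le C\mu^r$, and $A^\ell$ has modulus $\ell\mu$.
\end{itemize}
Thus $\Lambda_c$ and $N_{i,c}$ have moduli $\mu_k$, and sums of their $\ell$th powers have moduli $\ell\mu_k$, where in each case $\mu_k^4$ is a weighted average of zero and numbers $(cv_{jk})^4$ with $c\le\theta_j$. The weights do not depend on $k$, and their logarithms have partial derivatives $O(\ell\delta)$. By \eqref{eq:small}, every such $\mu_k$ obeys
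\begin{equation}\label{eq:mod}
\mu_k\le\delta,\qquad\sum_k\mu_k^4\le\ell^2,\qquad|\partial_k\mu_k^4|\le C\ell\delta\mu_k^4.
\end{equation}

\section{Isolated Tests}\label{sec:iso}

We prove Lemma~\ref{lm:iso} by interpolation. For $0\le\tau\le1$, put
\[
\Gamma_{c,\tau}=e^{-\tau\kappa c^4/m}\Gamma_c,\qquad \Psi_\tau=\Big(1+\sum_c\Gamma_{c,\tau}^\ell\Big)^{\gamma/\ell}.
\]
Let $\pi_c=\Gamma_{c,\tau}^\ell/(1+\sum_{c'}\Gamma_{c',\tau}^\ell)$, and write $\av f=\sum_c\pi_cf_c$. We often drop the index $\tau$.

\medskip\noindent\textbf{Step 1: a lower bound on the fourth derivative.}
Fix $k$. Put $u_{j,c}=cv_{jk}$ and $\pi_{j|c}=b_{j,c}/\Gamma_c$. Let $\nu_{j,c}$ be the modulus of $N_{j,c}$, taken to be zero if $N_{j,c}\equiv0$. Define
\[
\mu_c^4=\sum_j\pi_{j|c}u_{j,c}^4,\qquad
\xi_c^4=\sum_j\pi_{j|c}(u_{j,c}^4+\nu_{j,c}^4),\qquad
z_c=\sum_j\pi_{j|c}u_{j,c}\frac{G'}{G}\big(c(X_j-c)\big).
\]
These three quantities depend on $k$. The logarithm of the cutoff $b_{j,c}/a_{j,c}$ is $-\log(1+e^t)$ evaluated at $t=\ell^2+\Delta^{-1}\log N_{j,c}$. By (iii), its $r$th derivative in $x_k$ is $O(\nu_{j,c}^r/\Delta)$ for $1\le r\le4$. By the Leibniz rule and \eqref{eq:G}, the ratios $z_c^{(r)}=\partial_k^r\Gamma_c/\Gamma_c$ therefore satisfy
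\begin{equation}\label{eq:z}
\begin{aligned}
|z_c^{(1)}|&\le|z_c|+C\xi_c/\Delta, &\qquad |z_c^{(2)}|&\le4\mu_c^2+C\xi_c^2/\Delta,\\
|z_c^{(3)}|&\le C\xi_c^3, & z_c^{(4)}&\ge\mu_c^4/16-C\xi_c^4/\Delta.
\end{aligned}
\end{equation}
Expand $\partial_k^4\Psi/\Psi$ by the chain rule. The terms that do not contain $z^{(1)}$ are
\[
\gamma\av{z^{(4)}}+3\gamma\big[(\ell-1)\av{(z^{(2)})^2}-(\ell-\gamma)\av{z^{(2)}}^2\big]
\ \ge\ \gamma\av{z^{(4)}}-3\gamma(1-\gamma)\av{(z^{(2)})^2}.
\]
The large parameter $\ell$ has canceled. By \eqref{eq:z} and $96(1-\gamma)=1/32$, the right side is at least $\gamma\av{\mu^4}/32-C\av{\xi^4}/\Delta$.

Every other term is $O(\ell^3)$ times a product of averages of monomials in the $z^{(r)}$. The orders $r$ add up to four, and at least one factor is $z^{(1)}$. By H\"older's inequality, such a term is at most $C\ell^3\av{(z^{(1)})^4}^{1/4}\av{\xi^4}^{3/4}$ in absolute value. Young's inequality and \eqref{eq:z} now give
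\begin{equation}\label{eq:fourth}
\partial_k^4\Psi\ge\frac{\gamma}{32}\Psi\av{\mu^4}-C\ell^3\Psi e_k,\qquad e_k:=\av{\Delta^3z^4+\xi^4/\Delta}.
\end{equation}

Both terms on the right vary slowly in $x_k$. Indeed, $\Psi$, $\pi_c$, $\mu_c^4$ and $\xi_c^4$ have derivatives at most $C\ell\delta$ times themselves. Also $|\partial_kz_c|\le C\delta\xi_c$, so
\[
|\partial_k(\Delta^3z_c^4)|\le C\delta\Delta\,(\Delta^3z_c^4+\xi_c^4/\Delta).
\]
Hence, for large $m$,
\begin{equation}\label{eq:slow}
|\partial_kf|\le f\qquad\text{for }f=\Psi\av{\mu^4}\text{ and for }f=\Psi e_k.
\end{equation}

\medskip\noindent\textbf{Step 2: summing over coordinates.}
We have $\sum_k\mu_c^4\ge c^4/m$, $\sum_k\xi_c^4\le2\ell^2$ and $|z_c|\le2\delta$. Expanding the square and separating the pairs with $c^2\rho_{ij}\ge\ell^{14}$,
\[
\sum_kz_c^2\le4\ell^{14}+4c^2\sum_i\pi_{i|c}\min\{1,N_{i,c}/\Gamma_c\}.
\]
This is where the cutoff is used. If $N_{i,c}\le e^{-\Delta}$, the minimum is at most $e^{-\ell^2}/\Gamma_c$. Otherwise, $\pi_{i|c}\le e^{1-\ell^2}a_{i,c}/\Gamma_c$. Therefore
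\[
\sum_kz_c^2\le4\ell^{14}+Cc^2e^{-\ell^2}(1+\Lambda_c)/\Gamma_c.
\]
Moreover, $\Psi\pi_c\le\Gamma_c$, because $\pi_c\le\Gamma_c\Psi^{-1/\gamma}$ and $\Psi\ge1$. Since $\ell^5/\Delta$ and $\ell^{17}\Delta^3\delta^2$ tend to zero, we obtain
\begin{equation}\label{eq:sum}
\ell^3\Psi\sum_ke_k\le o(1)\Psi+m^Ce^{-\ell^2}\sum_c(1+\Lambda_c).
\end{equation}

\medskip\noindent\textbf{Step 3: interpolation.}
Let $W$ have independent coordinates, each standard normal with probability $\tau$ and a uniform sign otherwise. Then $\E e^{tW_k}\le e^{t^2/2}$, so \eqref{eq:G} gives $\E\Lambda_c(W)\le Cce^{\kappa\ell^2}$. Thus the last term in \eqref{eq:sum} has expectation $o(1)$ at $W$.

The first three moments of $Z_1$ and $\eps_1$ agree. For $f\in C^4(\R)$ with derivatives of at most exponential growth, Taylor's formula gives
\[
\E f(Z_1)-\E f(\eps_1)=\int f^{(4)}(t)\mathcal K(t)\,dt,\qquad
\mathcal K(t)=\frac{\E(|Z_1|-|t|)_+^3-(1-|t|)_+^3}{12}.
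\]
The kernel has Gaussian tails and integral $1/12$. It is nonnegative by Jensen's inequality, since $s\mapsto(\sqrt s-|t|)_+^3$ is convex. Writing $W^{k\leftarrow t}$ for $W$ with its $k$th coordinate set to $t$, we have
\[
\frac{d}{d\tau}\E\Psi_\tau(W)=-\gamma\kappa\,\E\big[\Psi\av{c^4/m}\big]+\sum_k\E\int\partial_k^4\Psi(W^{k\leftarrow t})\mathcal K(t)\,dt.
\]
For each $f$ in \eqref{eq:slow}, both $\E\int f(W^{k\leftarrow t})\mathcal K(t)\,dt$ and $\E f(W)$ are within universal constant factors of $\E f(W^{k\leftarrow0})$. So \eqref{eq:fourth} and Step 2 give a universal $\kappa_1>0$, independent of $\kappa$, such that
\[
\frac{d}{d\tau}\E\Psi_\tau(W)\ge(\kappa_1-\gamma\kappa)\,\E\big[\Psi\av{c^4/m}\big]-o(1)\big(1+\E\Psi_\tau(W)\big).
\]
As $\kappa\le\kappa_1$, it follows that $1+\E\Psi_0(\eps)\le2(1+\E\Psi_1(Z))$.

It remains to bound the Gaussian side. For every real $t$, we have $\sum_jw_j\one\{X_j\ge t\}\le(2+S_0)\Pb(t)$. Integrating against $\varphi_c'(t)\,dt$ gives
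\[
\Gamma_{c,1}\le\sum_jw_j\varphi_c(X_j)\le(2+S_0)\,\E\varphi_c(Z_1)\le C(1+S_0),
\]
where $\E\varphi_c(Z_1)\le16c\,\E e^{-c|Z_1|/2}\le C$ by \eqref{eq:G} and a shift of the mean. Since $(1+|\mathcal C|)^{1/\ell}\le e$, we get $\Psi_1\le C(1+S_0)^\gamma$. Lemma~\ref{lm:gauss} and $\gamma<1$ then give $\E\Psi_1(Z)\le C$. Because $\max_c\Gamma_c^\gamma\le\Psi_0$, Lemma~\ref{lm:iso} follows.\qed

\section{Clustered Tests}\label{sec:clu}

We prove Lemma~\ref{lm:clu} one test at a time. Fix $i$, and write $v=v_i$, $X=X_i$ and $q=q_i$. Let $c_*$ be the first grid point with $c_*^2\ge\ell^{14}$. Then $N_{i,c}=0$ for $c<c_*$, and $N_{i,c}>0$ for $c_*\le c\le\theta_i$. Let $\chi(t)=e^t/(1+e^t)$. For $c_*\le\theta\le\theta_i$, define
\[
F_\theta=\log M_\theta,\qquad J_\theta=\ell^{-9}\log\sum_{c\in\mathcal C,\,c\le\theta}N_{i,c}^\ell,\qquad U_\theta=\chi(J_\theta)\,(2-e^{-F_\theta}),
\]
and put $U_\theta=0$ for $\theta<c_*$. The function $U_\theta$ takes values in $[0,2]$, is nondecreasing in $\theta$, and changes only at grid points. If $N_{i,c}\ge e^{-\ell^8}$, then $J_c\ge-1$ and
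\[
U_c-U_{c-}\ge\chi(-1)\,(1/M_{c-}-1/M_c).
\]
After summing over $i$ with weights $w_i$, it therefore suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{c_*\le c\le\theta_i}e^{\kappa c^4/m}\,\E\big[\varphi_c(X)(U_c-U_{c-})\big]\le C.
\end{equation}
The left side is the total of the downward jumps of the nonnegative function
\[
Q(\theta)=e^{\kappa\theta^4/m}\,\E\big[\varphi_\theta(X)(2-U_\theta)\big].
\]
With $y=\theta(X-\theta)$, Lemma~\ref{lm:tail}, \eqref{eq:small} and \eqref{eq:G} give, for $1\le\theta\le\theta_i$,
\begin{equation}\label{eq:mass}
\E\big[(1+y^2)\varphi_\theta\big]\le Ce^{-\kappa_0\theta^4q},\qquad
\E\big[(1+y^2)\varphi_\theta;\,|y|>\ell^2\big]\le Ce^{-\ell^2/8}.
\end{equation}
In particular, $Q(c_*-)\le C$. We show that $Q$ gains at most $C$ in total between its jumps. Fix $\theta$ between grid points and drop it from the subscripts.

\medskip\noindent\textbf{Step 1: integration by parts on the cube.}
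Put $\psi=(1-y/\theta^2)\varphi$, viewed as a function of $X$. Direct differentiation gives
\[
\partial_\theta\varphi=X\psi-\psi'+\theta^{-3}y^2\varphi.
\]
By the trapezoid rule, $|\E[\eps_1f(\eps_1)]-\E f'(\eps_1)|\le\sup_{[-1,1]}|f'''|$. Apply this in each coordinate to $\psi(X)(2-U)$, using $X=\sum_kv_k\eps_k$. The terms in $\psi'$ cancel, and we obtain
\begin{equation}\label{eq:ibp}
\frac{d}{d\theta}\E[\varphi(2-U)]\le-\E[\psi\,\partial_vU]+\E\,\mathcal R+2\theta^{-3}\E[y^2\varphi],
\end{equation}
where $\partial_v$ is the derivative in the direction $v$ and
\[
\mathcal R=\sum_k|v_k|\sup_{|t|\le1}\big|\partial_k^3\big(\psi(X)(2-U)\big)(\eps^{k\leftarrow t})\big|.
\]

\medskip\noindent\textbf{Step 2: the remainder.}
Let $D=\chi'(J)$. Since $N_{i,c}\le\Lambda_c$ and $M\ge1$, we have $e^J\le M$. Hence
\begin{equation}\label{eq:D}
\chi(J)e^{-F}\le\frac{2\chi(J)}{1+e^J}=2D.
\end{equation}
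So all partial derivatives of $U$ with respect to $(J,F)$, of orders one to three, are $O(D)$. By rules (i)--(iii),
\[
|\partial_k^rU|\le CD(\ell\nu_k)^r\qquad(1\le r\le3),
\]
where $\nu_k$ is a sum of two moduli obeying \eqref{eq:mod}. Also $|\psi^{(r)}|\le C\theta^r\beta\varphi$ for $0\le r\le3$, where $\beta=1+|y|/\theta^2$. Each of $\beta$, $\varphi$, $D$ and $\nu_k$ changes by at most a bounded factor as $x_k$ ranges over $[-1,1]$. The Leibniz rule gives
\begin{equation}\label{eq:rem}
\mathcal R\le C\beta\varphi\sum_k|v_k|\Big[\theta^3|v_k|^3+D\ell^3(\theta|v_k|+\nu_k)^3\Big]
\le C\beta\varphi\Big[\theta^3q+\frac{D\ell^5}{\theta}\Big].
\end{equation}
The last step uses $\sum_k(\theta|v_k|+\nu_k)^4\le C\ell^2$.

\medskip\noindent\textbf{Step 3: the drift.}
By \eqref{eq:G}, $\partial_v\log a_{j,c}$ equals $c\rho_{ij}$ times a factor in $[1/2,2]$. Every term entering $J$ has $c^2\rho_{ij}\ge\ell^{14}$ and $c\le\theta$. Therefore
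\[
\partial_vJ\ge\ell^{-8}\,\frac{\ell^{14}}{2\theta}=\frac{\ell^6}{2\theta}.
\]
Next, $\partial_vF$ is a combination of the $\partial_v\log a_{j,c}$ with weights $(\Lambda_c/M)^\ell a_{j,c}/\Lambda_c$. These weights sum to at most one, and each is at most $a_{j,c}$. Hence
\[
\partial_vF\ge-\frac{2\ell^2}{\theta}-2\theta A,\qquad A:=\sum_{(j,c):\ c\le\theta,\ c\theta\rho_{ij}<-\ell^2}a_{j,c}.
\]
Together with \eqref{eq:D}, this gives, for large $m$,
\begin{equation}\label{eq:drift}
\partial_vU\ge\frac{D\ell^6}{4\theta}-2\theta A.
\end{equation}
We also have the crude bound $|\partial_vU|\le C\theta$. The negatively correlated tests in $A$ are negligible. Indeed,
\[
\E\exp\big(\theta X+cX_j-\theta^2/2-c^2/2\big)\le e^{c\theta\rho_{ij}},
\]
so \eqref{eq:G} yields $\E[\varphi A]\le m^Ce^{(\kappa-1)\ell^2}$.

\medskip\noindent\textbf{Step 4: conclusion.}
On the event $|y|\le\ell^2$, we have $\varphi/2\le\psi\le2\varphi$ and $\beta\le2$, because $\theta\ge\ell^7$. There, the drift $D\ell^6/\theta$ in \eqref{eq:drift} absorbs the error $D\ell^5/\theta$ in \eqref{eq:rem}:
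\[
-\psi\,\partial_vU+C\beta\varphi D\ell^5/\theta\le4\theta\varphi A.
\]
On the complementary event, the left side contributes at most $m^Ce^{-\ell^2/8}$ to the expectation, by \eqref{eq:mass}. So \eqref{eq:ibp} and \eqref{eq:mass} give
\[
\frac{d}{d\theta}\E[\varphi(2-U)]\le C(\theta^3q+\theta^{-3})e^{-\kappa_0\theta^4q}+m^Ce^{-\ell^2/8}.
\]
Recall that $1/m\le q$, $\theta^4/m\le\ell^2$ and $\kappa\le\min\{\kappa_0/8,1/16\}$. It follows that
\[
Q'(\theta)\le C(\theta^3q+\theta^{-3})e^{-\kappa_0\theta^4q/2}+m^Ce^{-\ell^2/16}.
\]
The integral of the right side over $[c_*,\theta_i]$ is at most $C$. This proves \eqref{eq:goal}, and with it Lemma~\ref{lm:clu} and Theorem~\ref{thm:max}.\qed

\section{Exact Permutation $p$-Values}\label{sec:exact}

With geometrically decreasing coefficients, an exact $p$-value is determined by reading the signs in a fixed order. We arrange these orders so that an excess of small $p$-values can appear at one scale and vanish at the next. The Simes test then has many independent chances to reject.

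\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For integers $b,J\ge1$ to be chosen, put $d=2bJ$ and $m=2d$. Divide the first $d$ coordinates into $J$ stages, each made of $b$ pairs. Call the other $d$ coordinates \textit{padding}.

Each $s\in\{\pm1\}^m$ defines a column $A_s$ as follows. In each pair, the \textit{leader} is the second coordinate if $s$ equals $(-,+)$ on that pair, and the first coordinate otherwise. List the first $d$ coordinates stage by stage, with the $b$ leaders of a stage before its other $b$ coordinates. If $k$ is $r$th in the list, put $A_{s,k}=s_k2^{-r}$. On the padding, put $A_{s,k}=s_k$. The data are $Y_{ks}=\eps_kA_{s,k}$. The rows are independent and symmetric, and every leverage is at most $1/d=2/m$. If $n\ge2^m$, we repeat the columns as evenly as possible, so that each appears at least $n/2^{m+1}$ times.

Suppose that $\eps$ agrees with $s$ on the padding and on the first $r$ listed coordinates. Then $A_s\cdot\eps$ falls short of its maximum by less than $2\cdot2^{-r}$. Any sign vector that disagrees with $s$ at one of these places falls short by at least $2\cdot2^{-r}$. So the one-sided exact $p$-value is at most $t=2^{-d-r}$, and the two-sided one is at most $2t$.

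Take $r=2b(i-1)+b$, which covers all stages before stage $i$ and the leaders of stage $i$. For uniformly random $s$, the leader of a pair $(k,k')$ agrees with $\eps$ with probability $f/2$, where
\[
f=1+\frac{\eps_k+\eps_{k'}}4.
\]
Each completed stage agrees with probability exactly $2^{-2b}$, whatever $\eps$ is. Hence the fraction of all $s$ that agree with $\eps$ in the required places is $tL_i$, where $L_i$ is the product of $f$ over the pairs of stage $i$. At least $ntL_i/2$ of the $p$-values are then at most $2t$. So BH makes a rejection whenever some $L_i\ge4/\alpha$. The variables $L_1,\ldots,L_J$ are independent.

Let $\mu=\E[f\log f]>0$. Put $\lambda=\max\{4/\alpha,\lambda_1\}$ for a large constant $\lambda_1$, and $b=\lceil\mu^{-1}\log\lambda\rceil$. Under the probability measure $\widetilde\P$ with density $L_i$, the variable $\log L_i$ is a sum of $b$ i.i.d.\ bounded nondegenerate terms with mean $\mu$. By the Berry--Esseen theorem, for a large constant $B$ and $\lambda_1$ large in terms of $B$,
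\[
\P(L_i\ge\lambda)\ge\frac{e^{-B-\mu}}{\lambda}\,\widetilde\P\big(b\mu\le\log L_i\le b\mu+B\big)\ge\frac1{C\lambda\sqrt b}.
\]
Choose $J=\lfloor(\log_2n)/(4b)\rfloor$, so that $2^m\le n$. We have $b\le C\log(1/\alpha)$, and $J\ge(\log_2n)/(8b)$ once $n\ge\alpha^{-C}$. All hypotheses are null, so
\[
\fdr=\P(R\ge1)\ge1-\exp\Big(-\frac{J}{C\lambda\sqrt b}\Big),
\]
which is the claimed bound.
\end{proof}

\section{Discussion}

We have shown that the dimension-free behavior of BH does not depend on joint Gaussianity. For several standard tests, it follows from the invariance that justifies each test separately, together with a bound on the leverage. Because the proof goes through the Simes test, \eqref{eq:main} also holds for every compliant procedure in the sense of \cite{Su}.

Our results give FDR consistency, not control at the nominal level. The constants produced by the proof are very large, so it does not supply a numerical correction for use in practice. Even for two-sided Gaussian tests, it is open whether $\fdr_0(x)\le x$ for every covariance \cite{Wei,Zhang}. Unequal group sizes also remain open, because the group labels then have a nonzero third moment, which our comparison does not control.

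The arrays of Theorem~\ref{thm:exact} have $\log n$ of order $m$. It would be useful to know how exact $p$-values behave for smaller $n$, and for rank tests. Finally, the leverage condition is used to make single coordinates negligible, and we know of no example that requires it.

\medskip\noindent\textbf{Open Problem.} \textit{Decide whether $\P(S_0(\eps)\ge\lambda)\le C/\lambda$ for every system of unit vectors.}

\medskip\noindent A positive answer would remove the moment condition from Corollary~\ref{cor:t} in the one-sample design.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lm:gauss}}

This is Wei's argument \cite{Wei}, written with weights. The variable $E_j=-\log(2\Pb(|X_j(Z)|))$ is standard exponential and is an even convex function of $Z$. For $b\ge0$, put $H(b)=e^b\sum_jw_j(E_j-b)_+$. If $A$ is a symmetric convex set, then $\P(Z\in A\mid E_j=t)$ is nonincreasing in $t$, by Anderson's inequality. Hence
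\[
\E[H(b);Z\in A]=\sum_jw_j\int_0^\infty\P(Z\in A\mid E_j=b+t)\,te^{-t}\,dt
\]
is nonincreasing in $b$.

Take a finite increasing sequence of values of $b$, and stop at the first one with $H(b)>\lambda$. At each step, the event of not having stopped is symmetric and convex. So the stopped value of $H$ has expectation at most one. By continuity in $b$, it follows that $\P(\sup_bH(b)\ge\lambda)\le1/\lambda$.

Finally, if $2\Pb(c)\le1/e$, the choice $b=-\log(2\Pb(c))-1$ shows that $\sum_jw_j\one\{X_j\ge c\}/\Pb(c)\le2eH(b)$. For smaller $c$, this ratio is at most $2e$. The lemma follows, since it is trivial for $\lambda\le2e$.\qed

\subsection{Proof of Lemma~\ref{lm:tail}}

Put $u_k=\theta v_{jk}$ and $s=s_j(\theta)$. Choose $\kappa_0>0$ such that $u^2/2-\log\cosh u\ge2\kappa_0\min\{u^4,u^2\}$ for all real $u$. Let $\widetilde\E$ denote expectation under the product law with density proportional to $e^{\theta X_j}$. Since $\theta^2/2+y=\theta X_j-\theta^2/2$, the expectation in the lemma is at most
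\[
\theta e^{-2\kappa_0s}\,\widetilde\E e^{-|y|/4}.
\]

If $\sum_{|u_k|>1}u_k^2\ge\theta^2/2$, then $s\ge\theta^2/2$ and $\theta e^{-\kappa_0s}\le C$. Both claims follow.

Otherwise, $\sum_{|u_k|\le1}u_k^2\ge\theta^2/2$, and the Cauchy--Schwarz inequality gives $s\ge\theta^4/(4m)$. Under the tilted law, $\sum_{|u_k|\le1}u_k\eps_k$ has independent terms bounded by one and variance at least $\theta^2/(2\cosh^21)$. By the Berry--Esseen theorem, it falls in any unit interval with probability at most $C/\theta$. The same holds for $y$, by independence of the remaining terms. Thus $\widetilde\E e^{-|y|/4}\le C/\theta$, which completes the proof.\qed

\end{document}
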